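\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ll}{\mathcal{L}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gocha}{gocha}

\title{Filtrations and cohomology of Bloch--Kato pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime. A pro-$p$ group is Bloch--Kato if all of its closed subgroups have quadratic cohomology over $\F_p$. We show that this property does not imply the Koszulity properties conjectured for Galois cohomology.

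We construct a finitely presented Bloch--Kato group whose cohomology is not universally Koszul and whose Zassenhaus Lie algebra is not Bloch--Kato. This answers a question of Blumer. We also construct a countably generated Bloch--Kato group, with five relations, whose cohomology is not Koszul.

The starting point is that any finite presentation becomes Bloch--Kato once each relator is multiplied by the commutator of two new generators. In particular, torsion-free Bloch--Kato groups need not be $1$-cyclotomic or of elementary type, and they can have non-vanishing triple Massey products.
\end{abstract}

\maketitle

Let $K$ be a field containing a primitive $p$-th root of unity, and let $G_K(p)$ be its maximal pro-$p$ Galois group. By the norm residue theorem of Rost and Voevodsky~\cite{Vo}, the cohomology of $G_K(p)$ over $\F_p$ is a quadratic algebra. The same holds for every closed subgroup, since it is again such a Galois group. Pro-$p$ groups with this hereditary property are called \emph{Bloch--Kato}~\cite{Q14}.

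Much more is expected of $G_K(p)$. Positselski~\cite{Po} conjectured that its cohomology is Koszul. In the finitely generated case, Min\'a\v{c}, Palaisti, Pasini and T\^an~\cite{MPPT} conjectured that it is universally Koszul, and Weigel asked whether the graded group algebra is Koszul (see~\cite{MPQT}). Koszulity is the link between filtrations and cohomology. For instance, it is the hypothesis under which Hamza~\cite{Ha26} computes the cohomology and the gocha series of graph products of pro-$p$ groups.

One may hope to deduce these conjectures from the Bloch--Kato property by group theory alone, and the known evidence points that way. For right angled Artin pro-$p$ groups, being Bloch--Kato is equivalent to being $1$-cyclotomic, to being some $G_K(p)$, and to having universally Koszul cohomology \cite{SZ,CQ}; see~\cite{BQW} for the oriented case. For graded Lie algebras in characteristic different from $2$, Blumer \cite{Bl23,Bl24} proved that hereditary quadraticity does imply universal Koszulity of the cohomology. To our knowledge, every torsion-free Bloch--Kato group found so far is $1$-cyclotomic.

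In this paper, we show that the class of Bloch--Kato groups is far larger than this evidence suggests, and that neither Koszulity nor universal Koszulity holds throughout it.

\subsection*{Bloch--Kato groups from arbitrary presentations}
Subgroups are closed and presentations are pro-$p$ presentations. We write $[a,b]:=a^{-1}b^{-1}ab$. For a pro-$p$ group $Q$, we denote by $H^\bullet(Q)$ its continuous cohomology over $\F_p$, and we set $h^n(Q):=\dim H^n(Q)$.

\begin{Theorem}\label{thm:handles}
Let $q_1,\dots,q_m$ be arbitrary elements of the free pro-$p$ group on $x_1,\dots,x_d$. Then
$$G:=\langle x_1,\dots,x_d,\ y_1,z_1,\dots,y_m,z_m \mid [y_1,z_1]q_1=\dots=[y_m,z_m]q_m=1\rangle$$
is a Bloch--Kato group with $\cd G\leq 2$. The cohomology of every closed subgroup of $G$ is Koszul, and that of every open subgroup is universally Koszul.
\end{Theorem}

A pro-$p$ group $Q$ is \emph{$1$-cyclotomic} if there is a character $\theta\colon Q\to 1+p\Z_p$ such that $H^1(H,\Z_p(\theta)/p^n)\to H^1(H)$ is onto for all open subgroups $H$ and all $n\geq 1$. The groups $G_K(p)$ and the groups of elementary type are $1$-cyclotomic; see~\cite{QW}.

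\begin{Corollary}\label{cor:applications}
The following groups are Bloch--Kato.
\begin{enumerate}
\item[$(i)$] The Kochloukova--Zalesskii group $\langle x,y,z\mid [y,z]x^{p^2}=1\rangle$ of~\cite{KZ}. It is not $1$-cyclotomic, hence not of elementary type.
\item[$(ii)$] The Min\'a\v{c}--T\^an group $\langle x_1,\dots,x_5\mid [x_1,x_2][[x_3,x_4],x_5]=1\rangle$. It has a triple Massey product which is defined and does not contain $0$.
\item[$(iii)$] The groups $\langle x_1,y_1,\dots,x_d,y_d\mid [x_1^{p^k},y_1][x_2,y_2]\cdots[x_d,y_d]=1\rangle$ with $d\geq 2$.
\end{enumerate}
\end{Corollary}

Part $(iii)$ answers \cite[Question~1.5]{BQ} for the family $\mathcal F_1$ of Blumer and Quadrelli.

\subsection*{Filtrations and the question of Blumer}
Let $Q$ be finitely generated, and let $I$ be the augmentation ideal of $\F_p[[Q]]$. The Zassenhaus filtration is given by $Q_n:=Q\cap(1+I^n)$. We consider
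$$\Ll(Q):=\bigoplus_{n\geq1}Q_n/Q_{n+1},\qquad \E(Q):=\bigoplus_{n\geq 0}I^n/I^{n+1},\qquad \gocha(Q,t):=\sum_{n\geq 0}\dim\E_n(Q)\,t^n .$$
A graded restricted Lie algebra is called Bloch--Kato if all of its subalgebras generated in degree one are Koszul; in particular they are then quadratic. Blumer \cite[Question~A]{Bl24} asked whether $\Ll(Q)$ is Bloch--Kato whenever $Q$ is a finitely generated Bloch--Kato group. As he observes, a positive answer would prove both Weigel's conjecture and the universal Koszulity conjecture. The answer is negative.

\begin{Theorem}\label{thm:blumer}
For every prime $p$, there is a Bloch--Kato pro-$p$ group $G$ with $363$ generators, $3$ relations and $\cd G=2$, such that:
\begin{enumerate}
\item[$(i)$] the annihilator of some element of $H^1(G)$ is not generated in degree one, so $H^\bullet(G)$ is not universally Koszul;
\item[$(ii)$] $\Ll(G)$ has a subalgebra generated in degree one which is not quadratic.
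\end{enumerate}
\end{Theorem}

For odd $p$, three relations is the least possible, by~\cite{Q21}. We have not tried to minimize the number of generators. The converse implication, from the Lie algebra to the group, is left open in \cite[\S1.4]{BQ}. It fails as well (Proposition~\ref{prop:converse}).

\subsection*{Koszulity and gocha series}
If $A$ is a graded algebra and $V$ is a vector space, let $A\oplus V$ be the algebra in which $V$ has degree one and annihilates all elements of positive degree. In cohomological dimension two, and up to such a summand, every finite quadratic algebra is the cohomology of a Bloch--Kato group.

\begin{Theorem}\label{thm:nonkoszul}
Let $A$ be a finite-dimensional graded-commutative quadratic $\F_p$-algebra with $A_3=0$, and let $m:=\dim A_2$.
\begin{enumerate}
\item[$(i)$] There is a countably generated Bloch--Kato pro-$p$ group $G$ with $m$ relations such that $H^\bullet(G)\simeq A\oplus V$ for some $V$. All proper closed subgroups of $G$ have Koszul cohomology.
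\item[$(ii)$] There is a finitely generated pro-$p$ group $G$ with $m$ relations such that $H^\bullet(G)\simeq A\oplus V$ for some $V$, and all closed \emph{normal} subgroups of $G$ have quadratic cohomology.
\end{enumerate}
In both cases, if $A$ is not Koszul, then $H^\bullet(G)$ is not Koszul.
\end{Theorem}

In case $(ii)$, with $A$ not Koszul, the gocha series is not given by the usual formula in terms of the cohomology (Proposition~\ref{prop:gocha}).

We do not settle the conjectures for fields. We also do not decide whether a \emph{finitely generated} Bloch--Kato group must have Koszul cohomology, nor what happens if $1$-cyclotomicity is assumed in addition. Our results show that a proof of Positselski's conjecture, or of the universal Koszulity conjecture, must use more about $G_K(p)$ than the Bloch--Kato property.

\subsection*{Example}
Let $A$ be the exterior algebra on $\chi_1,\dots,\chi_4$ modulo $\chi_1\chi_2+\chi_3\chi_4$. Multiplying this relation by the $\chi_i$ gives the four monomials of degree three. So $A_3=0$, and $A$ has Hilbert series $1+4t+5t^2$. This well-known algebra is not Koszul, because
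$$\frac{1}{1-4t+5t^2}=1+4t+11t^2+24t^3+41t^4+44t^5-29t^6-\cdots$$
has a negative coefficient. Thus Theorem~\ref{thm:nonkoszul} gives, for every $p$, a Bloch--Kato group with five relations and non-Koszul cohomology. Its relators are
$$[x_1,x_3],\quad [x_1,x_4],\quad [x_2,x_3],\quad [x_2,x_4],\quad [x_1,x_2][x_4,x_3],$$
multiplied by the explicit products of triple commutators in~\eqref{eq:infinite}.

\subsection*{Structure of the paper}
The prerequisites set up a calculus for the cup products of an open subgroup in terms of a presentation of the whole group. The first section gives a criterion for the Bloch--Kato property and a rank inequality, and deduces Theorem~\ref{thm:handles} and Corollary~\ref{cor:applications}. The geometric idea is that every finite cover of a punctured torus has positive genus. The second section proves Theorem~\ref{thm:blumer}, using a relator whose quadratic part has small rank, but whose cubic part produces many cup products in every nontrivial cover. The third section proves Theorem~\ref{thm:nonkoszul}. The last one deals with gocha series.

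\setcounter{tocdepth}{1}
\tableofcontents

\begin{center}
\begin{tabular}{@{}ll@{}}
\toprule
\textbf{Symbol} & \textbf{Meaning}\\
\midrule
$F=F(\X)$, $\Phi(F)$ & Free pro-$p$ group on $\X$, and its Frattini subgroup.\\
$\varepsilon_{\xi\eta}(w)$, $\varepsilon_{\xi\eta\zeta}(w)$ & Magnus coefficients of $w\in F$.\\
$\Omega$, $M$ & A finite right $F$-set, and the module $\F_p^\Omega$.\\
$\langle f,g\rangle$, $B_w(f,g)$ & Pairings of two cochains; see \eqref{eq:rules} and \eqref{eq:B}.\\
$Z(\Omega)$, $C(\Omega)$ & Kernel and cokernel of evaluation on the relators.\\
$f\cdot g$ & The cup product, viewed in $C(\Omega)$.\\
$E_\lambda(w)$ & The cubic part of $w$, contracted with a character $\lambda$.\\
\bottomrule
\end{tabular}
\end{center}

\section*{Prerequisites on algebras and cochains}

\subsection*{Koszul algebras}
Graded algebras are connected $\F_p$-algebras, whose components may be infinite-dimensional. We refer to \cite{PP,Po}.

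$\bullet$ An algebra $A$ is Koszul if $\Tor_i^A(\F_p,\F_p)$ is concentrated in degree $i$ for all $i$. It is quadratic if and only if this holds for $i\leq 2$. Both properties therefore pass to direct limits and to retracts. If $A$ is Koszul with finite-dimensional components and Hilbert series $A(t)$, then its quadratic dual has Hilbert series $1/A(-t)$.

$\bullet$ A finite-dimensional graded-commutative algebra $A$, generated in degree one, is universally Koszul if $A/J$ has a linear free resolution for every ideal $J$ generated in degree one. Equivalently, the colon ideal $(J:a)$ is generated in degree one for every such $J$ and every $a\in A_1\setminus J$; see~\cite{MPPT}.

$\bullet$ The cohomology of a closed subgroup of a pro-$p$ group is the direct limit of the cohomology of the open subgroups containing it.

\subsection*{The Magnus isomorphism and mild groups}
Let $F=F(\X)$ with $\X$ finite.

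$\bullet$ We identify $\F_p[[F]]$ with the algebra of noncommutative series in the variables $X_\xi:=\xi-1$, for $\xi\in\X$. The coefficients of $X_\xi X_\eta$ and of $X_\xi X_\eta X_\zeta$ in $w\in F$ are denoted by $\varepsilon_{\xi\eta}(w)$ and $\varepsilon_{\xi\eta\zeta}(w)$. Elements of $\Phi(F)$ have no linear terms, so these coefficients are additive on $\Phi(F)$. The Fox derivatives are defined by $w-1=\sum_\xi(\partial w/\partial\xi)(\xi-1)$.

$\bullet$ Let $G$ be presented by $d$ generators and $m$ relators in $\Phi(F)$. Assume that the quotient of the free algebra by the quadratic parts of the relators has Hilbert series $1/(1-dt+mt^2)$. Then this quotient is $\E(G)$, and we have $\cd G\leq2$ and $h^2(G)=m$. This is the main theorem on mild groups \cite{La06,Fo}. We use it only in the last section.

\subsection*{Cochains on a finite set}
Now let $\X$ be finite, or countable and converging to $1$. Let $\Omega$ be a finite set with a continuous right action of $F=F(\X)$, and let $\Pi$ be the image of $F$ in its symmetric group. The space $M:=\F_p^\Omega$ is a left $F$-module by $(\sigma\varphi)(v):=\varphi(v\sigma)$. A \emph{cochain} is a finitely supported function $f\colon\Omega\times\X\to\F_p$.

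Following Dwyer~\cite{Dw}, we read cup products from unitriangular representations. Let $U$ be the Heisenberg group over $\F_p$, with law
$$(s,t,h)(s',t',h'):=(s+s',t+t',h+h'+st').$$
The commutator of these two elements is $(0,0,st'-s't)$. We form the finite $p$-group $U^\Omega\rtimes\Pi$, in which $(\varphi,\pi)(\varphi',\pi')=(v\mapsto\varphi(v)\varphi'(v\pi),\pi\pi')$. Two cochains $f,g$ define a homomorphism
$$\rho_{f,g}\colon F\to U^\Omega\rtimes\Pi,\qquad \xi\mapsto\bigl(v\mapsto(f(v,\xi),g(v,\xi),0),\ \bar\xi\,\bigr).$$
We write $\bigl(f(v,\sigma),g(v,\sigma),\langle f,g\rangle(v,\sigma)\bigr)$ for the component of $\rho_{f,g}(\sigma)$ at $v$. This extends $f$ to $\Omega\times F$, and defines a function $\langle f,g\rangle$ which vanishes on $\Omega\times\X$. They are determined by continuity and the rules
\begin{equation}\label{eq:rules}
\begin{aligned}
f(v,\sigma\tau)&=f(v,\sigma)+f(v\sigma,\tau),\\
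\langle f,g\rangle(v,\sigma\tau)&=\langle f,g\rangle(v,\sigma)+\langle f,g\rangle(v\sigma,\tau)+f(v,\sigma)\,g(v\sigma,\tau).
\end{aligned}
\end{equation}
Thus cochains are the same as continuous $1$-cocycles $F\to M$, the pairing $\langle f,g\rangle$ is bilinear, and its coboundary is $-f\smile g$.

We will often use the following \emph{locality}. Let $\Y\subset\X$, and let $\Omega'\subset\Omega$ be stable under $F(\Y)$. The values of $f$ and $\langle f,g\rangle$ on $\Omega'\times F(\Y)$ depend only on the values of $f$ and $g$ on $\Omega'\times\Y$. In particular, $\langle f,g\rangle$ vanishes on $\Omega'\times F(\Y)$ if one of $f,g$ vanishes on $\Omega'\times\Y$.

\section{Proof of Theorem~\ref{thm:handles} and some applications}

\subsection{A criterion for the Bloch--Kato property}
Let $G=F/R$, where $R$ is the normal closure of $r_1,\dots,r_m$. The presentation need not be minimal. Let $H$ be an open subgroup of $G$, and $\Omega:=H\backslash G$. For a cochain $f$, we set
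$$\delta f:=\bigl(f(\,\cdot\,,r_i)\bigr)_{i}\in M^m,\qquad Z(\Omega):=\ker\delta,\qquad C(\Omega):=M^m/\im\delta .$$
For $f,g\in Z(\Omega)$, we denote by $f\cdot g\in C(\Omega)$ the class of $\bigl(\langle f,g\rangle(\,\cdot\,,r_i)\bigr)_i$.

\begin{lemm}\label{lem:presentation}
$(i)$ There are a surjection $Z(\Omega)\to H^1(H)$, $f\mapsto[f]$, and an injection $H^2(H)\to C(\Omega)$ which sends $[f]\smile[g]$ to $f\cdot g$. In particular $f\cdot g=-g\cdot f$.

$(ii)$ If the products $f\cdot g$ span $C(H\backslash G)$ for every proper open normal subgroup $H$, then $\cd G\leq 2$.
\end{lemm}

\begin{proof}
$(i)$ Shapiro's isomorphism $H^\bullet(G,M)\simeq H^\bullet(H)$ is multiplicative for the pointwise product on $M$. If $\delta f=0$, then $\rho_{f,0}$ kills the relators, so $f$ vanishes on $\Omega\times R$. Hence $Z(\Omega)=Z^1(G,M)$, which gives the surjection. Consider the exact sequence
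$$H^1(F,M)\to\Hom_F(R,M)\xrightarrow{\ \mathrm{tg}\ }H^2(G,M)\to H^2(F,M)=0 .$$
Evaluation on the relators embeds $\Hom_F(R,M)$ in $M^m$, and identifies the image of the first map with $\im\delta$. Thus $-\mathrm{tg}^{-1}$ embeds $H^2(G,M)$ in $C(\Omega)$.

Let $f,g\in Z(\Omega)$ and $h:=\langle f,g\rangle$. By \eqref{eq:rules}, we have $h(\sigma\tau)=h(\sigma)+\sigma h(\tau)$ whenever $\sigma$ or $\tau$ lies in $R$. So $h|_R$ lies in $\Hom_F(R,M)$. By the definition of the transgression \cite[(1.6.6)]{NSW}, $\mathrm{tg}(h|_R)$ is the class of the coboundary of $h$, which is $-f\smile g$.

$(ii)$ We may assume $G\neq1$. The hypothesis gives $\Hom_F(R,M)=M^m$ for $M=\F_p^{G/H}$. Passing to the limit over $H$, we see that $\phi\mapsto(\sigma\mapsto\phi(\sigma r_i\sigma^{-1}))_i$ identifies the $G$-module $H^1(R)$ with $m$ copies of the module of continuous functions $G\to\F_p$. Hence $H^1(G,H^1(R))=0$. As $F$ and $R$ are free, the Hochschild--Serre spectral sequence gives $H^3(G)\simeq H^1(G,H^1(R))=0$.
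\end{proof}

The next lemma is known for commutative algebras, where $\chi$ is called a Conca generator \cite{Co,AIS}. Its hypothesis is also a case of the Labute--Schmidt criterion for mildness \cite{La06,Sch}. We give a proof which allows infinite dimension.

\begin{lemm}\label{lem:conca}
Let $A$ be graded-commutative, with $A_n=0$ for $n\geq3$. If some $\chi\in A_1$ satisfies $\chi^2=0$ and $\chi A_1=A_2$, then $A$ is Koszul.
\end{lemm}

\begin{proof}
If $\chi=0$, then $A_2=0$ and the result is clear. Otherwise, for each subspace $W\subset A_1$ containing $\chi$, consider the ideal $J_W:=W\oplus A_2$. The annihilator of $\chi$ is such an ideal, say $J_{W_0}$. We have exact sequences
$$0\to(A/J_{W_0})(-1)\xrightarrow{\ \chi\ }J_W\to W/\F_p\chi\to0,$$
whose last term is a direct sum of copies of $\F_p(-1)=(A/J_{A_1})(-1)$. Moreover $\Tor_n^A(A/J_W,\F_p)\simeq\Tor_{n-1}^A(J_W,\F_p)$ for $n\geq1$. By induction on $n$, this space is concentrated in degree $n$ for all $W$. Take $W=A_1$.
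\end{proof}

For an open subgroup $H$ of $G$, with $\Omega=H\backslash G$, we consider the condition
\begin{equation}\tag{$\ast_H$}
\text{there is } f\in Z(\Omega)\text{ such that } f\cdot f=0 \text{ and } f\cdot Z(\Omega)=C(\Omega).
\end{equation}

\begin{prop}\label{prop:criterion}
Assume $(\ast_H)$ for all proper open subgroups $H$. Then $\cd G\leq2$, and all proper closed subgroups have Koszul cohomology. If $(\ast_G)$ also holds, then $H^\bullet(G)$ is Koszul and $G$ is Bloch--Kato.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:presentation}, we have $\cd G\leq 2$, and $(\ast_H)$ implies $H^2(H)=C(\Omega)$. Lemma~\ref{lem:conca} then applies to $H^\bullet(H)$, with $\chi=[f]$. For closed subgroups, pass to the direct limit.
\end{proof}

\subsection{A rank inequality}
In this subsection, $\X$ is finite and $\Omega$ is a transitive $F$-set with $n$ elements. For $w\in F$, we define a bilinear form on cochains by
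\begin{equation}\label{eq:B}
B_w(f,g):=\sum_{v\in\Omega}\langle f,g\rangle(v,w).
\end{equation}
We do not assume that $w$ acts trivially on $\Omega$. Fix $\Y\subset\X$. For $\lambda\in\Hom(F,\F_p)$, we introduce the matrix
$$E_\lambda(w):=\Bigl(\sum_{\eta\in\X}\lambda(\eta)\,\varepsilon_{\xi\eta\zeta}(w)\Bigr)_{\xi,\zeta\in\Y}.$$
The proof of the following lemma adapts the filtration argument which bounds Betti numbers modulo $p$ in $p$-covers; see for instance~\cite{BLLS}.

\begin{lemm}\label{lem:rank}
Let $\beta$ be the rank of $B_w$ on the cochains supported on $\Omega\times\Y$.

$(i)$ We have $\beta\geq n\cdot\rk\bigl(\varepsilon_{\xi\eta}(w)\bigr)_{\xi,\eta\in\Y}$.

$(ii)$ If $n>1$, then $\beta\geq\frac n3\rk E_\lambda(w)$ for some $\lambda\neq0$.
\end{lemm}

\begin{proof}
Let $N$ be a finite $\F_p[[F]]$-module. Given $a\in(N^*)^\Y$ and $b\in N^\Y$, extended by zero to $\X$, we let $F$ act on $\F_p\oplus N\oplus\F_p$ by
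$$\xi\mapsto\begin{pmatrix}1&a_\xi&0\\0&\xi&b_\xi\\0&0&1\end{pmatrix}.$$
The upper right entry of the image of $w$ is bilinear in $(a,b)$. Let $\beta(N)$ be the rank of this pairing.

First take $N=M$. For cochains $f,g$ supported on $\Omega\times\Y$, put
$$a_\sigma(\varphi):=\sum_vf(v,\sigma)\varphi(v\sigma),\qquad b_\sigma:=g(\,\cdot\,,\sigma).$$
By \eqref{eq:rules}, we have $a_{\sigma\tau}=a_\tau+a_\sigma\circ\tau$, $b_{\sigma\tau}=b_\sigma+\sigma b_\tau$ and $B_{\sigma\tau}=B_\sigma+B_\tau+a_\sigma(b_\tau)$. These are the rules of matrix multiplication, so the upper right entry of the image of $w$ is $B_w(f,g)$. The maps $f\mapsto(a_\xi)$ and $g\mapsto(b_\xi)$ are bijective. Hence $\beta=\beta(M)$.

Next, let $N'\subset N$ be a submodule. If $b$ takes values in $N'$, the pairing is that of $N'$, evaluated at $(a|_{N'},b)$. If $a$ vanishes on $N'$, it is that of $N/N'$, evaluated at $(a,b\bmod N')$. So its matrix is block triangular, and
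\begin{equation}\label{eq:super}
\beta(N)\geq\beta(N')+\beta(N/N').
\end{equation}

For the trivial module, the pairing is $\sum\varepsilon_{\xi\eta}(w)a_\xi b_\eta$. As $M$ has $n$ trivial composition factors, $(i)$ follows.

Let $N_\lambda$ be $\F_p^2$, with $\sigma$ acting by $\left(\begin{smallmatrix}1&\lambda(\sigma)\\0&1\end{smallmatrix}\right)$. Take $a_\xi=(s_\xi,0)$ and $b_\xi=(0,t_\xi)^T$. Then $X_\xi$ acts by the $4\times4$ matrix with superdiagonal $(s_\xi,\lambda(\xi),t_\xi)$ and zeros elsewhere. The pairing equals $\sum\varepsilon_{\xi\eta\zeta}(w)s_\xi\lambda(\eta)t_\zeta$. Thus $\beta(N_\lambda)\geq\rk E_\lambda(w)$.

If $n>1$, the stabilizer of a point lies in $\ker\lambda$ for some $\lambda\neq0$. Then $M$ is induced from a module of dimension $n/p$ over $\ker\lambda$. So it has a filtration with $n/p$ quotients $\F_p[F/\ker\lambda]\simeq\F_p[T]/(T^p)$. Each of these has a filtration with $\lfloor p/2\rfloor$ quotients $\F_p[T]/(T^2)\simeq N_\lambda$ and at most one trivial quotient. Since $\lfloor p/2\rfloor/p\geq1/3$, $(ii)$ follows from~\eqref{eq:super}.
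\end{proof}

Recall that the rank of a bilinear form drops by at most $2c$ on a subspace of codimension~$c$.

\begin{lemm}\label{lem:surface}
Assume that $|\X|\geq2$, that $w\in[F,F]$, and that $(\varepsilon_{\xi\eta}(w))_{\xi,\eta\in\X}$ is invertible.

$(i)$ The functions $f(\,\cdot\,,w)$ are exactly the functions on $\Omega$ with sum zero.

$(ii)$ On the space of cochains $f$ with $f(\,\cdot\,,w)=0$, the form $B_w$ is alternating and nonzero.
\end{lemm}

\begin{proof}
$(i)$ Let $I$ be the augmentation ideal of $\F_p[[F]]$. The derivative $\partial w/\partial\eta$ lies in $I$, with linear part $\sum_\xi\varepsilon_{\xi\eta}(w)X_\xi$. So the derivatives span $I/I^2$, and generate $I$ as a right ideal. Since $f(\,\cdot\,,w)=\sum_\eta(\partial w/\partial\eta)f(\,\cdot\,,\eta)$, these functions fill $IM$. By transitivity, $IM$ is the space of functions with sum zero.

$(ii)$ By $(i)$, the space in question has codimension $n-1$. By Lemma~\ref{lem:rank}$(i)$, the rank of $B_w$ on it is at least $2n-2(n-1)>0$.

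Let $f$ be in this space. Lift it to a $\Z_p$-valued cochain $\tilde f$, extended to $\Omega\times F$ by the first rule in \eqref{eq:rules}. Let $f'$ be the cochain given on $\Omega\times\X$ by $\binom{\tilde f}{2}$ modulo $p$. Then $\langle f,f\rangle=\binom{\tilde f}{2}-f'$ modulo $p$ on $\Omega\times F$, because both sides vanish on $\Omega\times\X$ and obey the second rule in~\eqref{eq:rules}. The maps $\sigma\mapsto\sum_v\tilde f(v,\sigma)$ and $\sigma\mapsto\sum_vf'(v,\sigma)$ are homomorphisms to abelian groups, so they vanish at $w$. Finally, $\tilde f(v,w)\in p\Z_p$. So $\binom{\tilde f(v,w)}{2}$ is congruent modulo $p$ to $0$ if $p$ is odd, and to $\tilde f(v,w)/2$ if $p=2$. In both cases $B_w(f,f)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:handles}}
In view of the next section, we allow one more relator. Let $F_0=F(\X_0)$ with $\X_0$ finite, let $s,q_1,\dots,q_m\in F_0$, and consider
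\begin{equation}\label{eq:general}
G=\langle\X_0,\ y_1,z_1,\dots,y_m,z_m\mid s=r_1=\dots=r_m=1\rangle,\qquad r_i:=[y_i,z_i]q_i .
\end{equation}
For Theorem~\ref{thm:handles}, the relator $s$ is omitted. Fix an open subgroup $H$, and let $\Omega=H\backslash G$. A \emph{piece} is a pair $P=(i,\Omega_P)$, where $\Omega_P\subset\Omega$ is an orbit of $\langle y_i,z_i\rangle$. The \emph{edges} of $P$ are the elements of $\Omega_P\times\{y_i,z_i\}$. Distinct pieces have no common edge.

\begin{lemm}\label{lem:pieces}
Let $P=(i,\Omega_P)$ be a piece. The indicator functions of the points of $\Omega_P$, placed in the coordinate of $r_i$, all have the same class $e_P$ in $C(\Omega)$. Moreover, there are $f_P,g_P\in Z(\Omega)$, supported on the edges of $P$, such that:

$(i)$ $f_P\cdot f_P=g_P\cdot g_P=0$ and $f_P\cdot g_P=e_P$;

$(ii)$ for $g\in Z(\Omega)$, the products $f_P\cdot g$ and $g_P\cdot g$ are multiples of $e_P$, and they are zero if $g$ vanishes on the edges of $P$.
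\end{lemm}

\begin{proof}
We apply Lemma~\ref{lem:surface} to $w=[y_i,z_i]\in F(y_i,z_i)$ and the set $\Omega_P$. Let $f$ be supported on the edges of $P$. By \eqref{eq:rules} and locality, $\delta f$ equals $f(\,\cdot\,,w)$ in the coordinate of $r_i$, and is zero in the others. The first assertion now follows from Lemma~\ref{lem:surface}$(i)$.

If $f(\,\cdot\,,w)=0$, then for every cochain $g$ we have
$$\langle f,g\rangle(v,r_i)=\langle f,g\rangle(v,w)+\langle f,g\rangle(vw,q_i)+f(v,w)g(vw,q_i)=\langle f,g\rangle(v,w).$$
By locality, this vanishes for $v\notin\Omega_P$, and $\langle f,g\rangle$ vanishes on the other relators. So, for $g\in Z(\Omega)$, we have $f\cdot g=B_w(f,g|_P)\,e_P$, where $g|_P$ is the restriction to the edges of $P$. By Lemma~\ref{lem:surface}$(ii)$, we can choose two such cochains $f_P,g_P$ with $B_w(f_P,g_P)=1$. They satisfy $(i)$ and $(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:handles}]
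As there is no relator $s$, the classes $e_P$ span $C(\Omega)$. The cochain $f:=\sum_Pf_P$ satisfies $f\cdot f=0$ and $f\cdot g_P=e_P$. Hence $(\ast_H)$ holds for all open $H$, and Proposition~\ref{prop:criterion} applies.

It remains to prove that $A:=H^\bullet(H)$ is universally Koszul. Let $a\in A_1$, and let $P$ be a piece. By Lemma~\ref{lem:pieces}$(ii)$, some nontrivial combination $b$ of $[f_P]$ and $[g_P]$ satisfies $ba=0$. By Lemma~\ref{lem:pieces}$(i)$, we have $e_P\in bA_1$. Thus $\Ann(a)_1A_1=A_2$. Every proper ideal containing $\Ann(a)$ is therefore generated in degree one. This applies to the colon ideals $(J:a)$ with $a\notin J$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:applications}}
After conjugating the relator in case $(iii)$, the three presentations have the form of Theorem~\ref{thm:handles}. The assertion on Massey products is due to Min\'a\v{c} and T\^an \cite[\S7]{MT}.

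Assume that $G=\langle x,y,z\mid[y,z]x^{p^2}=1\rangle$ is $1$-cyclotomic for $\theta$. We argue as in~\cite{La67}. A cocycle $c\colon G\to\Z_p(\theta)/p^n$ satisfies $D_xc(x)+D_yc(y)+D_zc(z)=0$, where
$$D_x=\sum_{j<p^2}\theta(x)^j,\qquad D_y=\theta(y)^{-1}\bigl(\theta(z)^{-1}-1\bigr),\qquad D_z=\theta(yz)^{-1}\bigl(\theta(y)-1\bigr).$$
Lifting a basis of $H^1(G)$ gives three cocycles whose matrix of values on $x,y,z$ is invertible. As $n$ is arbitrary, $D_x=D_y=D_z=0$. So $\theta(y)=\theta(z)=1$, and $\theta(x)$ is a nontrivial root of unity in $1+p\Z_p$. This forces $p=2$ and $\theta(x)=-1$. With $t=x^2$, the subgroup $\ker\theta$ then has the presentation
$$\langle t,y,z,y',z'\mid[y,z]t^2=[y',z']t^2=1\rangle .$$
It acts trivially on $\Z_2(\theta)$, and the character dual to $t$ does not lift to $\Z/4$. This is a contradiction.\qed

\section{Proof of Theorem~\ref{thm:blumer}}

\subsection{Choice of cubic terms}
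We first produce relators for which Lemma~\ref{lem:rank}$(ii)$ gives a large bound, whatever $\lambda$ is.

\begin{lemm}\label{lem:cubic}
Let $\X$ be finite, let $\Y\subset\X$ have $2L+1$ elements, and let $w_1,\dots,w_m\in\Phi(F)$. Assume that $N\geq 1$ satisfies
$$L^2\geq2(N-1)L+|\X|+m .$$
Then there are $c_1,\dots,c_m\in[[F,F],F]$ such that $\sum_i\nu_iE_\lambda(w_ic_i)$ has rank at least $N$, for all nonzero $\nu\in\F_p^m$ and all nonzero $\lambda\in\Hom(F,\F_p)$.
\end{lemm}

\begin{proof}
Let $c_i$ be the product, in a fixed order, of the elements $[[\xi,\eta],\zeta]^{e(i,\xi,\eta,\zeta)}$ with $\xi,\zeta\in\Y$ and $\eta\in\X$. The exponents are chosen independently and uniformly in $\{0,\dots,p-1\}$. The cubic part of $[[\xi,\eta],\zeta]$ is
\begin{equation}\label{eq:cubic}
X_\xi X_\eta X_\zeta-X_\eta X_\xi X_\zeta-X_\zeta X_\xi X_\eta+X_\zeta X_\eta X_\xi .
\end{equation}

Fix $\nu$ and $\lambda$. Choose $i$ with $\nu_i\neq0$, a generator $\eta$ with $\lambda(\eta)\neq0$, and disjoint subsets $\Y_1,\Y_2$ of $\Y\setminus\{\eta\}$ with $L$ elements each. Consider the $\Y_1\times\Y_2$ block of $\sum_j\nu_jE_\lambda(w_jc_j)$. For $(\xi,\zeta)\in\Y_1\times\Y_2$, only the first monomial in~\eqref{eq:cubic} begins with a letter of $\Y_1$. So the exponent $e(i,\xi,\eta,\zeta)$ affects only the entry $(\xi,\zeta)$ of the block, with the nonzero coefficient $\nu_i\lambda(\eta)$. Conditioning on the other exponents, we see that the block is uniformly distributed.

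An $L\times L$ matrix of rank less than $N$ is the product of an $L\times(N-1)$ matrix and an $(N-1)\times L$ matrix. So the block has rank less than $N$ with probability at most $p^{2(N-1)L-L^2}$. There are fewer than $p^{m+|\X|}$ pairs $(\nu,\lambda)$. Hence some choice of exponents works for all of them.
\end{proof}

\subsection{The group and its open subgroups}
Let
$$\Y:=\{t_1,\dots,t_{119}\},\qquad \X_0:=\{a,b,u_1,\dots,u_{119}\}\cup\Y,\qquad F_0:=F(\X_0).$$
We apply Lemma~\ref{lem:cubic} to $F_0$ with $L=59$, $N=28$ and $m=1$; the required inequality reads $3481\geq3186+240+1$. We obtain $c\in[[F_0,F_0],F_0]$ such that
$$s:=[a,b]\,[t_1,u_1]\cdots[t_{119},u_{119}]\,c$$
satisfies $\rk E_\lambda(s)\geq28$ for every nonzero $\lambda\in\Hom(F_0,\F_p)$. We define $G$ by \eqref{eq:general}, with this $s$ and with
$$q_i:=u_i\quad(1\leq i\leq119),\qquad q_{120}:=[a,t_1],\qquad q_{121}:=[b,t_1].$$

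The word $s$ has a nondegenerate quadratic part in $F_0$. In $G$, however, the $u_i$ become commutators, and only $[a,b]$ remains of that quadratic part.

Fix an open subgroup $H$ of $G$, and let $\Omega=H\backslash G$.

\begin{lemm}\label{lem:orbits}
For each orbit $O$ of $F_0$ on $\Omega$, there are $f_O,g_O\in Z(\Omega)$, supported on $O\times\X_0$, such that $f_O\cdot f_O=0$ and $B_s(f_O,g_O)\neq0$.
\end{lemm}

\begin{proof}
If $f$ is supported on $\Omega\times\X_0$, then \eqref{eq:rules} and locality give, for any cochain $g$,
\begin{equation}\label{eq:shift}
f(v,r_i)=f(v[y_i,z_i],q_i),\qquad \langle f,g\rangle(v,r_i)=\langle f,g\rangle(v[y_i,z_i],q_i).
\end{equation}
So a cochain supported on $O\times\X_0$ lies in $Z(\Omega)$ if and only if it vanishes on $O\times\{s,q_1,\dots,q_{121}\}$.

Assume first that $O=\{v\}$. Let $f_O$ and $g_O$ be the indicator functions of $(v,a)$ and $(v,b)$. The restrictions of $\rho_{f_O,f_O}$ and $\rho_{g_O,g_O}$ to $F_0$, read at the fixed point $v$, have cyclic image and kill the $u_i$. So they kill $s$ and all the $q_i$. Hence $f_O,g_O\in Z(\Omega)$ and $f_O\cdot f_O=0$. Moreover $B_s(f_O,g_O)=\varepsilon_{ab}(s)=1$.

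Assume now that $n:=|O|>1$. Let $Z_O$ be the space of elements of $Z(\Omega)$ supported on $O\times\Y$. A cochain supported on $O\times\Y$ vanishes on $O\times\{u_i\}$ for all $i$. Only $s$, $q_{120}$ and $q_{121}$ impose conditions, so $Z_O$ has codimension at most $3n$ among such cochains. By Lemma~\ref{lem:rank}$(ii)$, applied to the $F_0$-set $O$, the rank of $B_s$ on $Z_O$ is at least
$$\tfrac{28}{3}n-6n>3n .$$

The map $f\mapsto f\cdot f$ is additive, because $f\cdot g=-g\cdot f$. For $f\in Z_O$, the function $\langle f,f\rangle$ vanishes on the generators $u_i$, and on $(\Omega\setminus O)\times F_0$. By \eqref{eq:shift}, $f\cdot f$ is thus represented by an element supported on a fixed set of $3n$ coordinates. Hence the kernel of $f\mapsto f\cdot f$ has codimension at most $3n$ in $Z_O$. It cannot lie in the left radical of $B_s|_{Z_O}$, which has larger codimension. This provides $f_O$ and $g_O$.
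\end{proof}

\begin{prop}\label{prop:BK}
The group $G$ satisfies $(\ast_H)$ for all open subgroups $H$. In particular, it is Bloch--Kato and $\cd G\leq2$.
\end{prop}

\begin{proof}
Let $f:=\sum_Pf_P+\sum_Of_O$, where $P$ runs over the pieces and $O$ over the orbits of $F_0$. The cochains attached to distinct pieces or orbits have product zero. When a piece is involved, this follows from Lemma~\ref{lem:pieces}$(ii)$ and anticommutativity. For two orbits, it follows from \eqref{eq:shift} and locality. Consequently
$$f\cdot f=0,\qquad f\cdot g_P=e_P,\qquad f\cdot g_O=f_O\cdot g_O .$$

We show that these classes span $C(\Omega)$. The class $f_O\cdot g_O$ has a representative whose $s$-coordinate is supported on $O$, with nonzero sum. Given any element of $M^{122}$, we subtract multiples of these representatives, so that its $s$-coordinate has sum zero on every orbit $O$. Lemma~\ref{lem:surface}$(i)$ applies to $s\in F_0$ and to each $O$. So we can subtract an element of $\im\delta$ and make the $s$-coordinate zero. The class of what remains is a combination of the $e_P$.
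\end{proof}

\subsection{The cohomology and the Lie algebra}
The relators $r_1,\dots,r_{119}$ eliminate the generators $u_i=[y_i,z_i]^{-1}$. This leaves $2+119+242=363$ generators and three relators, which lie in the Frattini subgroup. Write $t,y,z,y',z'$ for $t_1,y_{120},z_{120},y_{121},z_{121}$. Modulo the third term of the lower central series, the three relators are
\begin{equation}\label{eq:three}
[a,b],\qquad[y,z][a,t],\qquad[y',z'][b,t].
\end{equation}
Their quadratic parts are linearly independent. By Lemma~\ref{lem:presentation}, applied to this presentation and to $H=G$, we have $H^2(G)=\F_p^3$, and the cup product is evaluation on these quadratic parts. In particular $\cd G=2$.

$(i)$ Let $\tau\in H^1(G)$ be dual to $t$. Then $\chi\smile\tau=(0,\chi(a),\chi(b))$. If this is zero, then $\chi\smile\psi$ has first coordinate $\chi(a)\psi(b)-\chi(b)\psi(a)=0$ for every $\psi$. On the other hand, $\Ann(\tau)$ contains all of $H^2(G)$, because $H^3(G)=0$. So $\Ann(\tau)$ is not generated in degree one.

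$(ii)$ Denote by capital letters the images of the generators in $\Ll_1(G)$. Let $\mathfrak m$ be the restricted subalgebra generated by $A,B,Y,Z,Y',Z'$. The relations of degree two in $\Ll(G)$ are spanned by the initial forms of~\eqref{eq:three}. A combination of these forms which does not involve $T$ is a multiple of $[A,B]$. So $[A,B]=0$ is the only quadratic relation of $\mathfrak m$. However, the Jacobi identity in $\Ll(G)$ gives
$$0=[[A,B],T]=[[A,T],B]+[A,[B,T]]=-[[Y,Z],B]-[A,[Y',Z']].$$
This relation of $\mathfrak m$ is not a consequence of $[A,B]=0$. Indeed, setting $A=0$ would give $[[Y,Z],B]=0$ in a free restricted Lie algebra. Hence $\mathfrak m$ is not quadratic.

Together with Proposition~\ref{prop:BK}, this proves Theorem~\ref{thm:blumer}.\qed

\section{Proof of Theorem~\ref{thm:nonkoszul}}

Choose a basis $(\chi_\xi)_{\xi\in\X_0}$ of $A_1$, and identify $A_2$ with $\F_p^m$. There are elements $q_i\in\Phi(F(\X_0))$ such that $\varepsilon_{\xi\eta}(q_i)$ is the $i$-th coordinate of $\chi_\xi\chi_\eta$. Indeed, for odd $p$ these matrices are alternating, and are realized by products of commutators. For $p=2$ they are symmetric, and we also use squares.

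In both parts of the theorem, we take
$$G=\langle\X\mid r_1=\dots=r_m=1\rangle,\qquad r_i=q_ic_i,\qquad \X\supset\X_0,\quad c_i\in[[F,F],F],$$
where $F=F(\X)$, and we will show that $\cd G\leq2$. Granting this, apply Lemma~\ref{lem:presentation} with $H=G$. Here $\delta=0$, and each $\rho_{f,g}$ kills the $c_i$. Since $A_1A_1=A_2$, we obtain $H^\bullet(G)\simeq A\oplus V$, where $V$ has a basis indexed by $\X\setminus\X_0$. This algebra is quadratic: its relations are those of $A$, together with the vanishing of all products of degree two which involve $V$. It retracts onto $A$, so it is not Koszul if $A$ is not.

It remains to choose $\X$ and the $c_i$, and to study the proper subgroups.

\subsection{The countably generated case}
Starting from $\X_0$, we define finite sets
$$\X_{n+1}:=\X_n\sqcup\{y_{n,i,\xi},\ z_{n,i,\xi}\mid 1\leq i\leq m,\ \xi\in\X_n\}.$$
Let $F$ be the free pro-$p$ group on the set $\X:=\bigcup_n\X_n$, converging to $1$. We put
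\begin{equation}\label{eq:infinite}
c_i:=\prod_{n\geq0}\ \prod_{\xi\in\X_n}\bigl[[y_{n,i,\xi},\xi],z_{n,i,\xi}\bigr],
\end{equation}
with any fixed order on each $\X_n$. The product converges, because its factors tend to $1$. We call $n$ the level of a factor.

\begin{proof}[Proof of Theorem~\ref{thm:nonkoszul}$(i)$]
By Proposition~\ref{prop:criterion}, it suffices to check $(\ast_H)$ for a proper open subgroup $H$. Let $\Omega=H\backslash G$. Choose $n$ such that all generators outside $\X_n$ act trivially on $\Omega$. The factors of level at least $n$ then act trivially. As $r_i$ acts trivially, so does the product $r_i'\in F(\X_n)$ of $q_i$ and the factors of level less than $n$.

For $\xi\in\X_n$, the nontrivial cycles of $\xi$ on $\Omega$ have length divisible by $p$. So there is $\varphi_\xi\in M$ such that $\varphi_\xi(v\xi)=\varphi_\xi(v)+1$ whenever $v\xi\neq v$. We define a cochain $f$ by
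$$f(v,y_{n,i,\xi}):=\varphi_\xi(v)\qquad(v\in\Omega,\ 1\leq i\leq m,\ \xi\in\X_n),$$
and by zero on all other generators. The homomorphism $\rho_{f,f}$ kills $r_i'$, and it kills every $z_{n',i,\xi}$ with $n'\geq n$. So it kills $r_i$. This shows that $f\in Z(\Omega)$ and $f\cdot f=0$.

Fix $v\in\Omega$ and $i$. Since $\Omega$ is transitive and has more than one point, some $\xi\in\X_n$ moves $v$. Write $y=y_{n,i,\xi}$ and $z=z_{n,i,\xi}$, and let $g$ be the indicator function of $(v,z)$. The homomorphism $\rho_{f,g}$ kills the $r_j'$, and all factors of level at least $n$ except the factor $[[y,\xi],z]$ of $r_i$. It sends $[y,\xi]$ and $z$ into $U^\Omega$. The component of $[y,\xi]$ at $v$ is
$$(\varphi_\xi(v\xi^{-1})-\varphi_\xi(v),0,0)=(-1,0,0).$$
The component of $z$ is $(0,1,0)$ at $v$ and trivial elsewhere. So their commutator is $(0,0,-1)$ at $v$ and trivial elsewhere.

Therefore $g\in Z(\Omega)$, and $-f\cdot g$ is the class of the indicator function of $v$ in the coordinate of $r_i$. These classes span $C(\Omega)$, which proves $(\ast_H)$.
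\end{proof}

\subsection{The finitely generated case}
We now take $\X:=\X_0\sqcup\Y$ with $|\Y|=2L+1$. For large $L$, Lemma~\ref{lem:cubic} applies with $w_i=q_i$ and $N=9m+1$. We let $c_1,\dots,c_m$ be the elements which it provides.

\begin{proof}[Proof of Theorem~\ref{thm:nonkoszul}$(ii)$]
Let $H$ be an open normal subgroup of index $n>1$. The $p$-group $\Gamma=G/H$ acts on $\Omega=G/H$ by left multiplication, and this action commutes with that of $F$. So $\Gamma$ acts on $Z(\Omega)$, on $H^1(H)$ and on $C(\Omega)$, preserving the products. Each linear form $\alpha\in C(\Omega)^*$ gives a bilinear form $\alpha(f\cdot g)$ on $H^1(H)$. We claim that
\begin{equation}\label{eq:socle}
\text{if $\alpha$ is nonzero and $\Gamma$-invariant, its bilinear form has rank greater than $mn$.}
\end{equation}
Indeed, such an $\alpha$ is given by $(\varphi_i)\mapsto\sum_i\nu_i\sum_v\varphi_i(v)$, for some nonzero $\nu\in\F_p^m$. Lift the $\nu_i$ to integers and put $w:=r_1^{\nu_1}\cdots r_m^{\nu_m}$. For $f,g\in Z(\Omega)$, the function $\langle f,g\rangle$ is additive on $R$, so $\alpha(f\cdot g)=B_w(f,g)$. Moreover $E_\lambda(w)=\sum_i\nu_iE_\lambda(r_i)$. By Lemma~\ref{lem:rank}$(ii)$, the rank of $B_w$ on the space of all cochains is at least $(9m+1)n/3$. As $Z(\Omega)$ has codimension at most $mn$, the rank on $Z(\Omega)$ is at least $(9m+1)n/3-2mn>mn$. This proves~\eqref{eq:socle}.

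Recall that a nonzero $\F_p[\Gamma]$-module has a nonzero invariant vector. The $\alpha$ whose bilinear form vanishes make up a submodule of $C(\Omega)^*$, which is zero by~\eqref{eq:socle}. So the products span $C(\Omega)$. By Lemma~\ref{lem:presentation}, we have $\cd G\leq2$, and $H^\bullet(H)$ is generated in degree one.

To prove quadraticity, we must show that the quadratic relations of $H^\bullet(H)$ span all of $H^1(H)^{\otimes3}$ after multiplication by $H^1(H)$. If not, there is a nonzero trilinear form $\tau$ on $H^1(H)$ such that $\tau(\chi,\cdot,\cdot)$ and $\tau(\cdot,\cdot,\chi)$ come from $C(\Omega)^*$ for all $\chi$. Such forms make up a $\Gamma$-module, so we may assume that $\tau$ is invariant.

Let $W$ be the kernel of the equivariant map $H^1(H)\to C(\Omega)^*$, $\chi\mapsto\tau(\chi,\cdot,\cdot)$. Its codimension is at most $\dim C(\Omega)\leq mn$. Exchanging two adjacent arguments of $\tau$ multiplies it by $-1$, so $W$ lies in the radical of every $\tau(\chi,\cdot,\cdot)$. All these forms thus have rank at most $mn$. But they make up a nonzero submodule of $C(\Omega)^*$, which contradicts~\eqref{eq:socle}.

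Hence all open normal subgroups of $G$ have quadratic cohomology. For closed normal subgroups, we pass to the direct limit.
\end{proof}

\section{Gocha series and Koszulity}

We write $H^\bullet(Q,t):=\sum_nh^n(Q)t^n$. We use the following fact \cite[Proposition~1]{Ha25}: if $Q$ is finitely presented and $\E(Q)$ is Koszul, then $H^\bullet(Q)$ is its quadratic dual, and hence is Koszul.

\begin{prop}\label{prop:gocha}
$(i)$ Let $H$ be an open subgroup of a group from Theorem~\ref{thm:handles}, or of the group constructed for Theorem~\ref{thm:blumer}. Then $\E(H)$ is Koszul and $\gocha(H,t)=1/H^\bullet(H,-t)$.

$(ii)$ Let $G$ be the group constructed for Theorem~\ref{thm:nonkoszul}$(ii)$, with $A$ not Koszul. Then $\E(G)$ is not Koszul and $\gocha(G,t)\neq1/H^\bullet(G,-t)$.
\end{prop}

\begin{proof}
$(i)$ Take a minimal presentation of $H$. By Lemma~\ref{lem:presentation}, the quadratic dual of $H^\bullet(H)$ is the quotient of the free algebra by the quadratic parts of the relators. Since $H^\bullet(H)$ is Koszul, this quotient is Koszul, with Hilbert series $1/(1-h^1(H)t+h^2(H)t^2)$. By the theorem on mild groups, it equals $\E(H)$.

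$(ii)$ The algebra $\E(G)$ is not Koszul, because $H^\bullet(G)$ is not. Let $\Lambda=\F_p[[G]]$, let $I$ be its augmentation ideal, and let $d=h^1(G)$. For $n\geq1$, the Fox derivatives give the Golod--Shafarevich exact sequence
$$(\Lambda/I^{n-1})^m\to(\Lambda/I^n)^d\to I/I^{n+1}\to0 .$$
If $\gocha(G,t)=1/(1-dt+mt^2)$, a count of dimensions shows that the first map is injective for all $n$. Comparing the sequences for $n$ and $n-1$, we obtain exact sequences
$$0\to\E_{n-2}(G)^m\to\E_{n-1}(G)^d\to\E_n(G)\to0 .$$
They form a linear resolution of $\F_p$ over $\E(G)$, a contradiction.
\end{proof}

We finish by showing that the Bloch--Kato property cannot be detected on the graded algebras of the group itself.

\begin{prop}\label{prop:converse}
The group
$$G:=\langle a,b,t,y,z,y',z'\mid[a,b]=[y,z][a,t^p]=[y',z'][b,t^p]=1\rangle$$
is not Bloch--Kato. However, $H^\bullet(G)$, $\E(G)$ and $\Ll(G)$ are isomorphic to those of the Bloch--Kato group $\Z_p^2\amalg\Z_p^2\amalg\Z_p^2\amalg\Z_p$.
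\end{prop}

\begin{proof}
The quadratic parts of the relators are those of $[a,b]$, $[y,z]$ and $[y',z']$. They define a free product of polynomial algebras, with Hilbert series $1/(1-7t+3t^2)$. By the theorem on mild groups, $\cd G=2$, and the two groups have the same algebra $\E$. So they have the same algebra $\Ll$, which is the restricted Lie subalgebra of $\E$ generated in degree one. By Lemma~\ref{lem:presentation}, they also have the same cohomology. The free product is Bloch--Kato by Theorem~\ref{thm:handles}.

Let $\Omega=\Z/p^2$, where $t$ acts by $v\mapsto v+1$ and the other generators act trivially. Let $H$ be the stabilizer of a point, and $n=p^2$. We have $h^1(H)=\dim Z(\Omega)-(n-1)$, and the Euler characteristic of $H$ is $-3n$. Hence $h^2(H)=\dim Z(\Omega)-4n=\dim C(\Omega)$, so $H^2(H)=C(\Omega)$.

For a cochain $f$, the three coordinates of $\delta f$ at $v$ are
$$0,\qquad f(v-p,a)-f(v,a),\qquad f(v-p,b)-f(v,b).$$
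So $(\varphi_1,\varphi_2,\varphi_3)\mapsto\varphi_1(0)-\varphi_1(p)$ defines a nonzero linear form on $C(\Omega)$. For $f,g\in Z(\Omega)$, the value
$$\langle f,g\rangle(v,[a,b])=f(v,a)g(v,b)-f(v,b)g(v,a)$$
depends only on $v$ modulo $p$. Thus the linear form vanishes on all cup products, and $H^\bullet(H)$ is not generated in degree one.
\end{proof}

Here $H^\bullet(G)$ is universally Koszul, by Theorem~\ref{thm:handles}. For odd $p$, the Lie algebra $\Ll(G)$ is therefore Bloch--Kato, by \cite[Theorem~A]{Bl23}.

\begin{thebibliography}{99}

\bibitem{AIS} L.~Avramov, S.~Iyengar and L.~\c{S}ega, \emph{Free resolutions over short local rings}, J. London Math. Soc. 78 (2008), 459--476.

\bibitem{BLLS} N.~Bergeron, P.~Linnell, W.~L\"uck and R.~Sauer, \emph{On the growth of Betti numbers in $p$-adic analytic towers}, Groups Geom. Dyn. 8 (2014), 311--329.

\bibitem{Bl23} S.~Blumer, \emph{Kurosh theorem for certain Koszul Lie algebras}, J. Algebra 614 (2023), 780--805.

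\bibitem{Bl24} S.~Blumer, \emph{Koszul Lie algebras and their subalgebras}, arXiv:2412.08295.

\bibitem{BQ} S.~Blumer and C.~Quadrelli, \emph{Variations of Demu\v{s}kin groups that are not absolute Galois groups}, arXiv:2603.15464.

\bibitem{BQW} S.~Blumer, C.~Quadrelli and Th.~Weigel, \emph{Oriented right-angled Artin pro-$\ell$ groups and maximal pro-$\ell$ Galois groups}, Int. Math. Res. Not. (2024).

\bibitem{CQ} A.~Cassella and C.~Quadrelli, \emph{Right-angled Artin groups and enhanced Koszul properties}, J. Group Theory 24 (2021), 17--38.

\bibitem{Co} A.~Conca, \emph{Gr\"obner bases for spaces of quadrics of low codimension}, Adv. in Appl. Math. 24 (2000), 111--124.

\bibitem{Dw} W.~Dwyer, \emph{Homology, Massey products and maps between groups}, J. Pure Appl. Algebra 6 (1975), 177--190.

\bibitem{Fo} P.~Forr\'e, \emph{Strongly free sequences and pro-$p$-groups of cohomological dimension $2$}, J. Reine Angew. Math. 658 (2011), 173--192.

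\bibitem{Ha25} O.~Hamza, \emph{On extensions of number fields with given quadratic algebras and cohomology}, Manuscripta Math. 176 (2025).

\bibitem{Ha26} O.~Hamza, \emph{Filtrations and cohomology on graph products}, arXiv:2601.21784.

\bibitem{KZ} D.~Kochloukova and P.~Zalesskii, \emph{Free-by-Demushkin pro-$p$ groups}, Math. Z. 249 (2005), 731--739.

\bibitem{La67} J.~Labute, \emph{Classification of Demushkin groups}, Canad. J. Math. 19 (1967), 106--132.

\bibitem{La06} J.~Labute, \emph{Mild pro-$p$-groups and Galois groups of $p$-extensions of $\mathbb Q$}, J. Reine Angew. Math. 596 (2006), 155--182.

\bibitem{MPPT} J.~Min\'a\v{c}, M.~Palaisti, F.~Pasini and N.~D.~T\^an, \emph{Enhanced Koszul properties in Galois cohomology}, Res. Math. Sci. 7 (2020), Paper No.~10.

\bibitem{MPQT} J.~Min\'a\v{c}, F.~Pasini, C.~Quadrelli and N.~D.~T\^an, \emph{Koszul algebras and quadratic duals in Galois cohomology}, Adv. Math. 380 (2021), 107569.

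\bibitem{MT} J.~Min\'a\v{c} and N.~D.~T\^an, \emph{Triple Massey products and Galois theory}, J. Eur. Math. Soc. 19 (2017), 255--284.

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, second edition, Springer, 2008.

\bibitem{PP} A.~Polishchuk and L.~Positselski, \emph{Quadratic algebras}, Amer. Math. Soc., 2005.

\bibitem{Po} L.~Positselski, \emph{Galois cohomology of a number field is Koszul}, J. Number Theory 145 (2014), 126--152.

\bibitem{Q14} C.~Quadrelli, \emph{Bloch--Kato pro-$p$ groups and locally powerful groups}, Forum Math. 26 (2014), 793--814.

\bibitem{Q21} C.~Quadrelli, \emph{Pro-$p$ groups with few relations and universal Koszulity}, Math. Scand. 127 (2021), 28--42.

\bibitem{QW} C.~Quadrelli and Th.~Weigel, \emph{Profinite groups with a cyclotomic $p$-orientation}, Doc. Math. 25 (2020), 1881--1916.

\bibitem{Sch} A.~Schmidt, \emph{\"Uber Pro-$p$-Fundamentalgruppen markierter arithmetischer Kurven}, J. Reine Angew. Math. 640 (2010), 203--235.

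\bibitem{SZ} I.~Snopce and P.~Zalesskii, \emph{Right-angled Artin pro-$p$ groups}, Bull. London Math. Soc. 54 (2022), 1904--1922.

\bibitem{Vo} V.~Voevodsky, \emph{On motivic cohomology with $\mathbb Z/l$-coefficients}, Ann. of Math. 174 (2011), 401--438.

\end{thebibliography}

\end{document}
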